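# THE NUMBER OF CLUSTERS IN A ONE-DIMENSIONAL GAS BEFORE, AT AND AFTER THE CRITICAL MOMENT

Claude

*Autonomous unpublished manuscript*

We study $n$ gravitating sticky particles that start at rest from random positions on the line. Vysotsky proved a Gaussian functional limit theorem for the number of clusters $K_n(t)$ on intervals $[0,1-\varepsilon]$, assuming that the initial distances are continuous and have a moment of order greater than four. We remove both assumptions. We then describe the fluctuations uniformly on the whole half-line, including the critical moment $t=1$, for every distribution of distances with finite variance and for distributions with power tails. In particular, for finite variance we prove that $K_n(1)/\sqrt n$ converges and find the limit law. The main tool is a *regeneration property*: the particles that have not yet collided split the gas into independent pieces.

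*Key words and phrases.* Sticky particles, number of clusters, critical window, integrated random walk, convex minorant.

## 1. Introduction.

1.1. *Description of the model.* Place $n$ point particles of mass $1/n$ on the line, at rest. The acceleration of a particle is the mass on its right minus the mass on its left. Colliding particles merge into a *cluster*, conserving mass and momentum. A particle that has not collided is also a cluster, called a *singleton*. Particles starting from the same point form one cluster. Let $K_n(t)$ be the number of clusters at time $t$.

We use the models of initial positions from Vysotsky [12]. In the *i.d. model*, the distance between the particles $j$ and $j+1$ is $X_j/n$, where $X,X_1,X_2,\dots$ are i.i.d., nonnegative and $\mathbb EX=1$. We write $S_j:=X_1+\dots+X_j$ and $\sigma^2:=\operatorname{Var}X$. The *Poisson model* is the case of exponential $X$. In the *uniform model*, the positions are independent and uniform on $[0,1]$.

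1.2. *Statement of the problem and the results.* The ratio $K_n(t)/n$ has a deterministic limit $a(t)$, which is positive for $t<1$ and zero for $t>1$; see [12]. In the Poisson and uniform models, $a(t)=1-t^2$ on $[0,1]$; see [11, 12]. The main theorem of [12] is the convergence
$$\frac{K_n(\cdot)-na(\cdot)}{\sqrt n}\xrightarrow{\mathcal D}K(\cdot)\tag{1}$$
in $D[0,1-\varepsilon]$ to a centered Gaussian process. It is proved there for the uniform model, and for the i.d. model with continuous $X$ such that $\mathbb EX^\gamma<\infty$ for some $\gamma>4$.

The first two open questions of [12] concern the *critical moment* $t=1$. Does $K_n(1)/\sqrt n$ converge, and to what law? Does (1) hold in $D[0,1]$? For the Poisson model, tightness and nontriviality of $K_n(1)/\sqrt n$ were derived in [12] from a result of Giraud [6] and a conjecture on integrated random walks. The conjecture was later proved by Vysotsky [13], and by Denisov and Wachtel [4] for all centered walks with $2+\delta$ moments. Dembo, Ding and Gao [3] obtained the conjectured order under finite variance. These results control the mean of $K_n(1)$, but to our knowledge both questions have remained open.

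We first show that no assumptions are needed before the critical moment. Weak convergence in the uniform metric is understood as in [10].

**THEOREM 1.** *In the i.d. model with any distribution of $X$, there is a centered Gaussian process $K$ on $[0,1)$ such that (1) holds in the uniform metric on every interval $[0,1-\varepsilon]$. Its trajectories are càdlàg, and continuous wherever $a$ is continuous.*

Near $t=1$, a second process appears. For a bounded measurable $f$ on $[0,1]$, put
$$\mathcal L(f):=\sup_{x<1}\frac1{1-x}\int_x^1f-\inf_{x>0}\frac1x\int_0^xf .$$
For a Brownian bridge $W^\circ$, put
$$L(\lambda):=\mathcal L\big(x\mapsto\sigma W^\circ(x)+\lambda x\big),\qquad\lambda\in\mathbb R .$$
This process is continuous, vanishes near $-\infty$, and satisfies $L(\lambda)\ge\lambda_+$ and $L(\lambda)-\lambda\to0$ as $\lambda\to+\infty$. Our main result is the following.

**THEOREM 2.** *Consider the i.d. model with $0<\sigma^2<\infty$. There are constants $0<c_+\le c_-<\infty$, equal if $X$ is continuous, with the following properties. As $t\uparrow1$, we have $a(t)\sim c_-(1-t^2)$, and $K(t)$ a.s. has a limit $K(1)$ with law $\mathcal N(0,c_-^2\sigma^2)$. Put*
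$$\lambda_n(t):=\sqrt n(1-t^2)+K(1)/c_- .$$
*The particle systems, the process $K$ and a bridge $W^\circ$ independent of $K$ can be defined on one probability space so that*
$$\frac{K_n(t)-na(t)}{\sqrt n}=o(1)+\begin{cases}K(t)+c_-\big(L(\lambda_n(t))-\lambda_n(t)\big),&t<1,\\ c_+L(\lambda_n(t)),&t\ge1,\end{cases}\tag{2}$$
*where $o(1)$ tends to zero in probability uniformly in $t\ge0$.*

*In the uniform model, (2) holds with $\sigma=c_\pm=1$, $K=K^{\rm Unif}$ and $K^{\rm Unif}(1)=0$.*

The limits can be computed.

**THEOREM 3.** *For all $\lambda\in\mathbb R$ and $y\ge\lambda_+$,*
$$\mathbb P\{L(\lambda)>y\}=\exp\Big(-\frac{3(y-\lambda)(3y-\lambda)}{2\sigma^2}\Big).\tag{3}$$
*In the Poisson model, $c_\pm=1$. For a Wiener process $B$, we have $K^{\rm Poiss}(t)=B(t^2)$ and $K^{\rm Unif}(t)=B(t^2)-t^2B(1)$ in law.*

This answers both questions.

**COROLLARY.** *Let $y>0$. In the i.d. model with $0<\sigma^2<\infty$,*
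$$\mathbb P\{K_n(1)>c_+\sigma y\sqrt n\}\to\tfrac32\,\mathbb P\{\mathcal N(0,1)>y\},$$
*so the limit law has an atom $1/4$ at zero and is otherwise half-normal. In the uniform model,*
$$\mathbb P\{K_n(1)>y\sqrt n\}\to e^{-9y^2/2}.$$
*In both cases, the left-hand side of (1) is not tight in $D[0,1]$.*

The two limits follow by integrating (3) over the law of $\lambda=K(1)/c_-$. By (2) and (3), the increment of the process between $t^2=1-n^{-1/4}$ and $t^2=1-n^{-1}$ tends to $c_-(L(\lambda)-\lambda)$, which is a.s. positive. This excludes tightness.

For heavy tails, the second question has the opposite answer.

**THEOREM 4.** *Suppose $\mathbb P\{X>x\}\sim Cx^{-\alpha}$ with $1<\alpha<2$. Then $K(t)\to0$ a.s. as $t\uparrow1$, and (1) holds in the uniform metric on $[0,\infty)$, with $K:=0$ on $[1,\infty)$.*

For the remaining distributions with infinite variance, we prove only Theorem 1.

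1.3. *Organization of the paper.* Section 2 recalls the method of barycenters. Section 3 gives a quantitative form of the localization property of [12] and proves Theorem 1. In Section 4 we establish the regeneration property. It implies that near $t=1$ the number of clusters is proportional to the length of the system, which leads to Theorem 2 in Section 5. Section 6 treats the Poisson and uniform models, Section 7 treats heavy tails, and Section 8 lists open questions.

Constants $C$ and $C_p$ may depend on the law of $X$ and change from line to line.

## 2. Method of barycenters.

We measure time by $u:=t^2$. Put $y_i:=S_{i-1}-(i-1)u$, and let $y[i,k]$ be the arithmetic mean of $y_i,\dots,y_k$. The *gap* $j$ lies between the particles $j$ and $j+1$. It is *open* if they belong to different clusters.

**FACT 1** (Lifshits and Shi [8], Proposition 4.3; see also [12], Proposition 2). *The gap $j$ is open if and only if $\max_{1\le i\le j}y[i,j]<\min_{j<k\le n}y[j+1,k]$.*

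Thus the clusters are the faces of the greatest convex minorant of $i\mapsto y_1+\dots+y_i$, $0\le i\le n$. Let $\bar y_i$ be its slope on $[i-1,i]$, and put $G_j:=\bar y_{j+1}-\bar y_j$.

We apply these definitions to any *block* $J=[i,k]$ of consecutive particles, regarded as an isolated system. Let $N_J=N_J(u)$ be its number of clusters, and let $\Lambda_J:=\sum_jG_j$ be its *length*. Then
$$\Lambda_J=y_k-y_i+l_J+r_J,\qquad l_J:=y_i-\min_{j\in J}y[i,j],\quad r_J:=\max_{j\in J}y[j,k]-y_k.\tag{4}$$
The subscript $n$ stands for $[1,n]$, so $K_n(t)=N_n(t^2)$. We need four elementary properties.

1. Reflecting a block preserves its law and exchanges $l_J$ and $r_J$. These variables are nonnegative, nonincreasing in each $X_j$ and nondecreasing in $u$. Also, $l_{[i,k]}$ is nondecreasing in $k$. Since $\bar y_j=\max_{i\le j}\min_{k\ge j}y[i,k]$, in the block $[1,n]$ we have $y_j-l_{[j,n]}\le\bar y_j\le y_j+r_{[1,j]}$.

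2. In the block $[i,k]$, we have $G_j=(X_j-u-r_{[i,j]}-l_{[j+1,k]})_+$. If $G_j>0$, the minorant is the concatenation of those of $[i,j]$ and $[j+1,k]$. An open gap remains open in every smaller block containing it, so $N_J$ is subadditive in $J$. It is nonincreasing and right-continuous in $u$.

3. A particle $j$ is a singleton in $[i,k]$ if and only if it is a singleton both in $[i,j]$ and in $[j,k]$. In that case, the two minorants are glued along their common face. The clusters and the values $G$ of $[i,k]$ are then those of the two blocks, which depend on disjoint sets of distances.

4. We have $\Lambda_n=\mathcal L(x\mapsto y_{\lceil nx\rceil})$. The functional $\mathcal L$ is positively homogeneous and $2$-Lipschitz in the uniform norm. If $\lambda\le-2\operatorname{osc}f$, then $\mathcal L(f+\lambda x)=0$, because every initial average is at least the complementary final one. Likewise, $N_n=1$ if $n(u-1)\ge2\operatorname{osc}_{0\le i<n}(S_i-i)$.

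By subadditivity, $A(u):=\lim\mathbb EN_n(u)/n=\inf\mathbb EN_n(u)/n$ exists, and $a(t)=A(t^2)$. We put
$$Y_n(u):=\frac{N_n(u)-nA(u)}{\sqrt n}.$$

## 3. The localization property. Proof of Theorem 1.

3.1. *The cost of a cut.* Let $0<\delta\le1$. Since $X\ge0$ and $\mathbb EX=1$, there is an $s>0$ with
$$\mathbb Ee^{s(1-\delta/2-X)}\le1.\tag{5}$$
If $\mathbb EX^2<\infty$, we can take $s=\delta/\mathbb EX^2$, because $\mathbb Ee^{-sX}\le1-s+s^2\mathbb EX^2/2$.

**LEMMA 1.** *Let $u\le1-\delta$ and let (5) hold. Then $\mathbb El_n\le1/s$. Suppose further that $m_0s\delta\ge1/C$, and that $\|N_m\|_p\le C_pb$ for all $m\le m_0$ and all $p$. Then, for all $i\le j<k$ and all $p$,*
$$\|N_{[i,j]}+N_{[j+1,k]}-N_{[i,k]}\|_p\le C_p'b .$$

*Proof.* By Doob's inequality, the supremum of the walk with increments $1-\delta/2-X_j$ exceeds $x$ with probability at most $e^{-sx}$. This supremum dominates $l_n$, which gives the first claim.

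Let $\Delta$ be the difference to be estimated. It vanishes if the gap $j$ is open. Otherwise, let $[i',k']$ be the cluster containing $j$ and $j+1$. By Property 2, $\Delta=N_{[i',j]}+N_{[j+1,k']}-1$. Since $y_{k'}\le y_{i'}$, the above walk rises by at least $(k'-i')\delta/2$ across this cluster. Splitting the rise at $j$, we get
$$\mathbb P\{k'-i'>M\}\le2e^{-s\delta M/4}.$$
Suppose $(h-1)m_0<k'-i'\le hm_0$, where $h\in\mathbb N$. Then Property 2 gives $N_{[j+1,k']}\le N_{[j+1,k\wedge(j+hm_0)]}$, and the last variable has $L^{2p}$ norm at most $C_{2p}hb$. The left part is treated in the same way. By Hölder's inequality, $\|\Delta\|_p\le C_{2p}b\sum_hCh\,e^{-(h-1)/(Cp)}$. □

3.2. *Local functionals.* Let $f_J$ be a function of the distances inside $J$, the same for all blocks of a given size. We call $f$ *local at scale $m_0$* if, for all $p$, all $m\le m_0$ and all $i\le j<k$,
$$\|f_m\|_p\le C_p\sqrt{m_0},\qquad\|f_{[i,j]}+f_{[j+1,k]}-f_{[i,k]}\|_p\le C_p\sqrt{m_0}.\tag{6}$$
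The constants in the next two lemmas depend only on those in (6). Put $\hat f_n:=(f_n-\mathbb Ef_n)/\sqrt n$.

**LEMMA 2.** *Let $f$ be local at scale $m_0$, and let $n\ge m\ge m_0$ and $p\ge4$. Let $J_1,\dots,J_k$, $k=\lfloor n/m\rfloor$, be the first consecutive blocks of size $m$. Then $\|\hat f_n\|_p\le C_p$, and*
$$\Big\|\hat f_n-\frac1{\sqrt n}\sum_{i\le k}(f_{J_i}-\mathbb Ef_{J_i})\Big\|_p\le C_p\big(\sqrt{m_0/m}+\sqrt{m/n}\big),\tag{7}$$
$$\|\hat f_n\|_p\le C_p\big(\|\hat f_m\|_1^{1/4}+\sqrt{m_0/m}+(m/n)^{1/4}\big).\tag{8}$$

*Proof.* Let $J_{k+1}$ be the remaining block, possibly empty, and put $Q:=\sum_{i\le k+1}f_{J_i}-f_n$. Cut $[1,n]$ at both ends of $J_i$. By (6), $Q$ is within $C_p\sqrt{m_0}$ in $L^p$ of a variable that does not depend on $(X_j)_{j\in J_i}$. So when these groups of distances are revealed one by one, the martingale differences of $Q$ have norms at most $C_p\sqrt{m_0}$. Burkholder's inequality gives
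$$\|Q-\mathbb EQ\|_p\le C_p\sqrt{km_0}.$$
Taking $m=m_0$ and using the independence of the $f_{J_i}$, we get $\|\hat f_n\|_p\le C_p$. For general $m$, the centered variable $f_{J_{k+1}}$ therefore has norm at most $C_p\sqrt m$, and (7) follows.

By Rosenthal's inequality, the normalized sum in (7) has norm at most $C_p(\|\hat f_m\|_2+k^{1/p-1/2}\|\hat f_m\|_p)$. Since $\|\hat f_m\|_2\le\|\hat f_m\|_1^{1/4}\|\hat f_m\|_3^{3/4}$, we obtain (8). □

**LEMMA 3.** *Let $N(u)$ be local at scale $m_0$, uniformly for $u$ in a compact interval $I$. Then on $I$, for all $m$,*
$$0\le\mathbb EN_m-mA\le C\sqrt{m_0},\qquad A\le C/\sqrt{m_0}.\tag{9}$$
*Put $\varrho(u,v):=\sqrt{m_0}\,|A(u)-A(v)|$ and $\tau:=m_0/n$. For $\tau\le h\le1$ and $p\ge32$,*
$$\Big\|\sup_{u,v\in I,\ \varrho(u,v)\le h}|Y_n(u)-Y_n(v)|\Big\|_p\le C_ph^{1/32}.\tag{10}$$
*The lemma remains true if $N$, $A$ and $Y_n$ are multiplied by the same positive number.*

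*Proof.* The sequence $\mathbb EN_m$ is subadditive and $\mathbb EN_m-C_1\sqrt{m_0}$ is superadditive. This gives (9).

Let $u\le v$ and $\varrho(u,v)\le h$. Apply (8) to $f=N(u)-N(v)\ge0$ with $m=\lceil m_0/\sqrt h\rceil\le n$. By (9), $\|\hat f_m\|_1\le2\mathbb Ef_m/\sqrt m\le Ch^{1/4}$. Also, $m/n\le2\sqrt h$, and the change of centering costs $C\sqrt\tau$. Hence
$$\|Y_n(u)-Y_n(v)\|_p\le C_ph^{1/16}.\tag{11}$$

By (9), $A$ is right-continuous as a uniform limit of the functions $\mathbb EN_m/m$. So it suffices to prove (10) on an arbitrary finite subset of $I$. At level $i$, divide this set into cells according to the integer part of $2^i\sqrt{m_0}A(u)$. There are at most $C2^i$ cells, and we represent each by its smallest point. We use the levels from $2^{-i}\in[h,2h)$ to $2^{-i}\in[\tau,2\tau)$.

Link each representative to the representative of its cell at the previous level. At the first level, link the representatives of adjacent cells. By (11), the largest increment over the links of level $i$ has norm at most $C_p2^{i/p-i/16}\le C_p2^{-i/32}$.

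Finally, let $u'\le u''$ be the extreme points of a cell of the last level. For $u$ in this cell, monotonicity gives
$$|Y_n(u)-Y_n(u')|\le|Y_n(u'')-Y_n(u')|+2\sqrt\tau ,$$
and the maximum over the cells is estimated as before. Summing over the levels proves (10). □

3.3. *Proof of Theorem 1.* Fix $\varepsilon$. By Lemma 1 with $\delta=\varepsilon$ and $b=m_0=1$, the functional $N(u)$ is local at scale $1$ uniformly on $[0,1-\varepsilon]$.

By (7) and (9), the vector $(Y_n(u_1),\dots,Y_n(u_k))$ is within $C/\sqrt m+o(1)$ in $L^2$ of a normalized sum of bounded i.i.d. vectors. Let $n\to\infty$ and then $m\to\infty$. We see that its covariance matrix converges and that it has a centered Gaussian limit; see [2], Theorem 3.2.

The interval is totally bounded for $\varrho$, and (10) gives asymptotic equicontinuity. By [10], Theorem 1.5.7 and Addendum 1.5.8, $Y_n$ converges in the uniform metric to a Gaussian process with uniformly $\varrho$-continuous trajectories. □

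If $0<\sigma^2<\infty$, put $W_n(x):=(S_i-i)/(\sigma\sqrt n)$, where $i=(\lceil nx\rceil-1)_+$. Adding the sums $\sum_{j\in J_i}X_j$ to the i.i.d. vectors shows that $(Y_n,W_n)$ converges to a jointly Gaussian pair, whose second component is a Wiener process $W$. The covariance of $K(t)$ and $W(x)$ is proportional to $x$. Hence
$$W^\circ(x):=W(x)-xW(1)\ \text{ is independent of }K.\tag{12}$$

## 4. Study of the i.d. model. The regeneration property.

In Sections 4 and 5, we assume $0<\sigma^2<\infty$.

4.1. *Persistence estimates.* Put $\delta:=(1-u)_+$. The event $\{l_m\le x\}$ says that an integrated random walk with initial speed $x$ stays nonnegative. To bound its probability, we glue together two such walks, adapting an idea of Dembo, Ding and Gao [3].

**LEMMA 4.** *For all $u,x\ge0$ and $m\ge1$,*
$$\mathbb P\{l_m\le x\}^2\le C(1+x)(m^{-1/2}+\delta).\tag{13}$$
*If $u\ge1-2/\sqrt m$, then $\|N_m\|_p\le C_p\sqrt m$ for all $p$.*

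*Proof.* By monotonicity, assume that $u\le1$ and that $x$ is large. We may also assume $k:=\lceil x^2\rceil<m$, since otherwise (13) is trivial. By Property 1,
$$\bar y_{i+k}-\bar y_i\ge(y_{i+k}-y_i)-r_{[1,i]}-l_{[i+k,m]}.$$
The three terms are independent. By the central limit theorem, the first exceeds $3x$ with probability at least $1/C$. The left-hand side is nonnegative, so its mean is at least $x\mathbb P\{l_m\le x\}^2/C$. Sum this over $\lfloor(m-1)/k\rfloor$ consecutive intervals, and use $\mathbb E\Lambda_m\le\mathbb E\operatorname{osc}_{i\le m}y_i\le C\sqrt m+m\delta$. This gives (13).

For the moments, we extend the argument used for $p=2$ in [12]. Take gaps $j_1<\dots<j_p$ and put $D_i:=j_{i+1}-j_i$, where $j_0=0$ and $j_{p+1}=m$. Surround each $j_i$ by a block with $\lceil D_{i-1}/2\rceil$ particles on its left and $\lceil D_i/2\rceil$ on its right. These blocks have no common gaps. By Property 2 and (13), all the gaps $j_i$ are open with probability at most
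$$\prod_{i=1}^pC\,\mathbb E(1+X)\,(D_{i-1}D_i)^{-1/4}.$$
The sum of these products over $j_1<\dots<j_p$ is at most $C_pm^{p/2}$. This bounds the factorial moments of $N_m-1$. □

In particular, $A(u)=0$ for $u\ge1$. Put $I_k:=[1-2^{1-k},1-2^{-k}]$. Lemmas 1 and 4 show that, uniformly in $k\ge1$ and $u\in I_k$,
$$N(u)\text{ is local at scale }4^k,\qquad\mathbb El_n\le C2^k.\tag{14}$$

The next lemma combines persistence at the ends of a block with a concentration bound in its middle; compare [4].

**LEMMA 5.** *For all $u\ge0$ and $x,x'\ge1$,*
$$\sum_{m\ge1}\mathbb P\{N_m=1,\ l_m\le x,\ r_m\le x'\}\le Cx^{1/2}(x')^{3/2}.$$

*Proof.* It suffices to consider large $m$. If $N_m=1$, then $(l_m,r_m)$ equals
$$U:=\sum_{i<m}(u-X_i)\Big(1-\frac im,\ \frac im\Big).$$
In particular, $\sum_{i<m}(u-X_i)\ge0$.

Divide the gaps into four consecutive groups of almost equal size. At least one of the events $B_g:=\{\sum_{i\in g}(u-X_i)\ge0\}$ occurs, where $g$ runs over the groups. By (5), $\mathbb P(B_g)\le e^{-\delta^2m/C}$. The event $\{l_m\le x\}$ implies the analogous event $E$ for the first group, and $\{r_m\le x'\}$ implies the analogous event $E'$ for the last group. These two events are independent and increasing, while $B_g$ is decreasing. Put $b:=\min(1,x/\sqrt m)\min(1,x'/\sqrt m)$. By the Harris inequality and (13),
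$$\mathbb P(E\cap E'\cap B_g)\le C\sqrt b\,(1+\delta\sqrt m)e^{-\delta^2m/C}\le C\sqrt b .$$

Choose a middle group $g'\ne g$ and condition on all distances outside it. For some $\eta>0$, we have $|\mathbb Ee^{\mathrm isX}|\le e^{-s^2/C}$ on $[-\eta,\eta]$. Moreover,
$$\sum_{i\in g'}\big(s(1-i/m)+s'i/m\big)^2\ge m(s^2+s'^2)/C .$$
So the conditional characteristic function of $U$ has modulus at most $e^{-m(s^2+s'^2)/C}$ on $[-\eta,\eta]^2$. Esseen's inequality [5] bounds the probability of a unit square by a constant times the integral of this modulus, that is, by $C/m$. In the same way, each coordinate of $U$ lies in a given unit interval with probability at most $C/\sqrt m$. Thus $U\in[0,x]\times[0,x']$ with conditional probability at most $Cb$.

The $m$th term of the series is therefore at most $Cb^{3/2}$. The sum over $m$ is at most $C(x\vee x')^{1/2}(x\wedge x')^{3/2}\le Cx^{1/2}(x')^{3/2}$. □

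4.2. *A system of geometric size.* Let $\rho\in(0,1)$ and $z:=1-\rho^2$. Let $\nu$ be independent of the distances, with $\mathbb P\{\nu=m\}=\rho^2z^{m-1}$ for $m\ge1$. In the rest of this section, we assume that
$$u\le1+\rho\quad\text{and}\quad d:=\max(\rho,1-u)\text{ is small enough}.$$
All constants are independent of $u$ and $\rho$.

Put $H(x):=\mathbb P\{l_\nu<x\}$. Let $q$ be the probability that the particle $1$ is a singleton in $[1,\nu]$. Let $\kappa$ be the number of clusters of $[1,\nu]$ from the left up to and including the first singleton, with $\kappa:=N_\nu$ if there is none.

**LEMMA 6.** *We have $q\ge\sqrt d/C$, and for $x>0$,*
$$H(x)\le\mathbb E[\kappa;\,l_\nu<x]\le C\sqrt{(1+x)d}.$$

*Proof.* Put $w(x):=\sqrt{1+x}$. Averaging the bound (13) gives $H\le C\sqrt d\,w$.

We first bound $q$. If $\rho^{-2}<m\le2\rho^{-2}$, then with probability at least $1/C$ we have $S_{m-1}\ge(m-1)(1+2\rho)$, and hence $\Lambda_m\ge y_m-y_1\ge(m-1)d$. So $\mathbb E\Lambda_\nu\ge d/(C\rho^2)$. On the other hand,
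$$\mathbb P\{\nu=m+m'\}\le\rho^{-2}\,\mathbb P\{\nu=m\}\mathbb P\{\nu=m'\},\tag{15}$$
so Property 2 gives $\mathbb E\Lambda_\nu\le\rho^{-2}\mathbb E[XH(X)^2]$. Therefore
$$d/C\le H(x_0)^2+Cd\,\mathbb E[X(1+X);X>x_0],$$
and $H(x_0)\ge\sqrt d/C$ for a large fixed $x_0$.

Fix $\eta>0$ with $\mathbb P\{X>1+2\eta\}>0$ and an integer $k\ge x_0/\eta$. We may assume $u\le1+\eta$. Suppose that $\nu>k$, that $X_1,\dots,X_k>1+2\eta$ and that $l_{[k+1,\nu]}<x_0$. Then $y[2,i]>y_1$ for all $i$, so the first particle is a singleton. Hence $q\ge H(x_0)/C\ge\sqrt d/C$.

To bound $\kappa$, we remove clusters from the left one at a time. For a function $F\ge0$ on $(0,\infty)$, extended by zero to $(-\infty,0]$, put
$$\mathcal TF(x):=\sum_{m\ge2}z^m\,\mathbb E\big[F(X_m-u-r_m);\ N_m=1,\ l_m<x\big].$$
On $\{\nu>m\}$, the first cluster is $[1,m]$ exactly when $N_m=1$ and $l_{[m+1,\nu]}<X_m-u-r_m$. In that case $l_\nu=l_m$, and the other clusters are those of $[m+1,\nu]$. By the lack of memory of $\nu$,
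$$\mathbb P\{\kappa>i,\ l_\nu<x\}=\mathcal T^iH(x).$$
Similarly, $q\mathcal T^i\mathbf 1(x)$ is the probability that $l_\nu<x$ and the first singleton is the cluster number $i+1$. These events are disjoint, so
$$\sum_{i\ge0}\mathcal T^i\mathbf 1\le H/q\le Cw.\tag{16}$$

By Lemma 5, $\mathcal T(w\mathbf 1_{(x_1,\infty)})\le Cw\,\mathbb E[(1+X)^2;X>x_1]\le w/2$ for a large fixed $x_1$. Hence $\mathcal Tw\le w/2+w(x_1)\mathcal T\mathbf 1$. By (16), the sums $F_k:=\sum_{i\le k}\mathcal T^iw$ are finite and satisfy $F_k\le w+F_k/2+Cw$. Thus $F_k\le Cw$ for all $k$, and
$$\mathbb E[\kappa;\,l_\nu<x]=\sum_{i\ge0}\mathcal T^iH(x)\le C\sqrt d\,w(x).\qquad\square$$

4.3. *Regeneration.* For integrated Brownian motion, Bertoin [1] showed that the vertex of the convex minorant, viewed as a function of the slope, has independent increments. Property 3 provides a substitute that holds for every distribution of $X$.

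The singletons of $[1,\nu]$ divide its gaps into *pieces*. A piece between two consecutive singletons is a *cycle*; there are at most two other pieces. For a piece $\pi$, let $\chi(\pi)$ be its number of open gaps, and put $\Sigma(\pi):=\sum_{j\in\pi}(G_j\wedge d^{-1})$.

Define a measure on finite sequences of distances by
$$\mu(F):=\sum_{m\ge1}z^m\,\mathbb E\big[F(X_1,\dots,X_m);\ \text{the singletons of }[1,m+1]\text{ are exactly }1\text{ and }m+1\big].$$
By Property 3, the probability of having exactly $k+1$ singletons, with cycles $\pi_1,\dots,\pi_k$, is $\mu(d\pi_1)\cdots\mu(d\pi_k)$ times a positive factor that does not depend on $k\ge0$. Consequently, $\mu(1)<1$, and given their number, the cycles are i.i.d. with law $\mu/\mu(1)$. Given that singletons exist, their number is geometric with mean $1/(1-\mu(1))$.

Property 3 also shows that the mean number of singletons is $q^2/\rho^2$. Therefore
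$$1-\mu(1)\le\frac{\rho^2}{q^2}\le C\rho,\qquad\mathbb E\sum_{\text{cycles }\pi}F(\pi)=\frac{q^2}{\rho^2}\,\mu(F).\tag{17}$$

Put
$$c(u,\rho):=\frac{\mu(\chi)}{\mu(\Sigma)},\qquad\omega(d):=d\,\mathbb E\big[(1+X)\big(1+(X\wedge d^{-1})^2\big)\big].$$
Since $\sum_k2^{-k}(x\wedge2^k)^2\le Cx$, finite variance gives
$$\sum_k\omega(2^{-k})<\infty.\tag{18}$$
Also, $\omega(d)\le2\omega(2^{-k})$ for $d\in[2^{-k},2^{1-k}]$. In particular, $\omega(d)\to0$ as $d\to0$.

**PROPOSITION 1.** *There are $c_\pm\in(0,\infty)$, equal for continuous $X$, such that as $d\to0$ we have $c(u,\rho)\to c_-$ if $u<1$ and $c(u,\rho)\to c_+$ if $u\ge1$. Moreover,*
$$\mathbb E\Big|N_\nu-1-c(u,\rho)\sum_{j<\nu}(G_j\wedge d^{-1})\Big|\le C\sqrt{\omega(d)}\big/\rho.\tag{19}$$

*Proof.* Let $j$ be an open gap in a piece $\pi$. Then $\chi(\pi)\le\kappa'+\kappa''$, where $\kappa'$ and $\kappa''$ are the values of $\kappa$ for $[j+1,\nu]$ and for the reflection of $[1,j]$. By (15), Property 2 and Lemma 6, for any $F\ge0$,
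$$\mathbb E\sum_\pi\chi(\pi)\sum_{\text{open }j\in\pi}F(X_j)\le\frac{Cd}{\rho^2}\,\mathbb E[(1+X)F(X)].\tag{20}$$
Together with (17) and $q^2\ge d/C$, this gives
$$\mu(\chi^2)\le C,\qquad\mu\Big(\sum_{\text{open }j}X_j\mathbf 1_{\{X_j>x\}}\Big)\le C\,\mathbb E[(1+X)X;X>x].$$
Since $G_j\le X_j$, both $\chi$ and $\Sigma$ are uniformly integrable under the measures $\mu$.

Now let $d\to0$, so that $u\to1$. For fixed distances, the clusters of a block do not change on $(1-\varepsilon,1)$, nor on $[1,1+\varepsilon)$, for some $\varepsilon>0$. The values $G_j$ are continuous in $u$. So in each of the cases $u<1$ and $u\ge1$, the functions $\chi$, $\Sigma$ and the density of $\mu$ with respect to $\sum_m\operatorname{Law}(X)^{\otimes m}$ converge pointwise.

Let $\mu_-$ and $\mu_+$ be the measures with the limit densities. Their masses are at most one by Fatou's lemma. If we fix $\rho$ and let $u\to1$ in (17), dominated convergence shows that their masses are at least $1-C\rho$. Hence $\mu_\pm$ are probability measures, and $\mu\to\mu_\pm$ in total variation by Scheffé's lemma.

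By uniform integrability, $\mu(\chi)$ and $\mu(\Sigma)$ have finite limits. These are positive, as the cycles of two particles already show. This defines $c_\pm$. For continuous $X$, a.s. no gap closes exactly at $u=1$, so $c_+=c_-$.

It remains to prove (19). The variable under the absolute value is $\sum_\pi\xi(\pi)$, where $\xi:=\chi-c(u,\rho)\Sigma$. Since $\mu(\xi)=0$, the contributions of different cycles are orthogonal. There are at most two other pieces, so
$$\mathbb E\Big(\sum_\pi\xi(\pi)\Big)^2\le C\,\mathbb E\sum_\pi\big(\chi(\pi)^2+\Sigma(\pi)^2\big).$$
We have $\Sigma^2\le\chi\sum_{\text{open }j}(X_j\wedge d^{-1})^2$. So by (20) with $F(x)=1+(x\wedge d^{-1})^2$, the right-hand side is at most $C\omega(d)/\rho^2$. □

## 5. Proof of Theorem 2 for the i.d. model.

5.1. *The critical window.*

**PROPOSITION 2.** *For every $\lambda>0$,*
$$\sup_{1-\lambda/\sqrt n\le u<1}\frac{|N_n(u)-c_-\Lambda_n(u)|}{\sqrt n}+\sup_{u\ge1}\frac{|N_n(u)-c_+\Lambda_n(u)|}{\sqrt n}\xrightarrow{\mathbb P}0 .$$

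*Proof.* First take a sequence $u=u_n$ with $|1-u|\le\rho:=\lambda/\sqrt n$, so that $d=\rho$. Let $c:=c_-$ if $u<1$ and $c:=c_+$ otherwise. By (20), $\mathbb E\Lambda_\nu\le C/\rho$, and removing the truncation in (19) costs $o(1/\rho)$. So Proposition 1 gives $\mathbb E|N_\nu-c\Lambda_\nu|=o(\sqrt n)$.

The numbers $n\mathbb P\{\nu=m\}$, $m\le2n$, are bounded away from zero. Hence there are deterministic $n'\le n\le n''$ with $n''-n'=o(n)$ such that $\mathbb E|N_m-c\Lambda_m|=o(\sqrt n)$ for $m=n'$ and $m=n''$. By subadditivity,
$$N_{n''}-N_{[n+1,n'']}\le N_n\le N_{n'}+N_{[n'+1,n]}.$$
The two short blocks contribute $o(\sqrt n)$ in mean by Lemma 4. By Property 4 and Donsker's theorem, $\Lambda_{n'}$ and $\Lambda_{n''}$ differ from $\Lambda_n$ by $o(\sqrt n)$ in probability. Thus $(N_n-c\Lambda_n)/\sqrt n\to0$ in probability along the sequence $u_n$.

As a function of $u$, $N_n$ is monotone and $\Lambda_n$ is $2n$-Lipschitz. Uniformity on $[1-\lambda/\sqrt n,1)$ and on $[1,1+\lambda/\sqrt n]$ therefore follows by using finite grids of mesh $\eta/\sqrt n$ and letting $\eta\to0$. In the first interval, we take the last grid point so close to $1$ that $N_n$ equals $N_n(1-)$ there with probability tending to one.

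Finally, by Property 4, $N_n=1$ and $\Lambda_n=0$ for all $u\ge1+\lambda/\sqrt n$ unless $2\sigma\operatorname{osc}W_n>\lambda$. This event has small probability when $\lambda$ is large. □

Comparing $u=1-1/n$ with $u=1$ shows that $c_+\le c_-$.

5.2. *Intermediate times.* It remains to connect Proposition 2 with Theorem 1. About $\log n$ intervals $I_k$ lie between their ranges, and (18) will allow us to sum the errors over these intervals. Put $V_n:=\sigma W_n(1)$.

**PROPOSITION 3.** *We have $A(u)\sim c_-(1-u)$ as $u\uparrow1$. For every $\eta>0$,*
$$\lim_{\varepsilon\to0,\ \lambda\to\infty}\ \limsup_{n\to\infty}\ \mathbb P\Big\{\sup_{1-\varepsilon\le u\le1-\lambda/\sqrt n}|Y_n(u)-c_-V_n|>\eta\Big\}=0 .$$

*Proof.* Let $k$ be large and $u\in I_k$. Put $m_0:=4^k$ and assume $\tau:=m_0/n\le1/4$. Define
$$g:=\max\big(\omega(2^{-k})^{1/3},\sqrt\tau\big),\qquad\rho^2:=g/m_0,\qquad c:=c(u,\rho).$$
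Then $g\le1$ and $d=1-u$. Put $X_j^{(k)}:=X_j\mathbf 1_{\{X_j\le2^{k-1}\}}$, and consider
$$f_J:=N_J(u)-c\sum_j\big(X_j^{(k)}-u\big),$$
where the sum is over the gaps inside $J$. We have $|\mathbb EX^{(k)}-u|\le C2^{-k}$ and $\mathbb E(X^{(k)})^p\le C2^{k(p-2)}$ for $p\ge2$. So (14) and Rosenthal's inequality show that $f$ is local at scale $m_0$, with uniform constants.

By (19), there is an $m\in[m_0/g,\,2m_0/g]$ such that
$$\mathbb E\Big|N_m-1-c\sum_{j<m}(G_j\wedge d^{-1})\Big|\le C\sqrt{g^3m}.$$
Note that $m/n\le2\sqrt\tau\le\min(1,2g)$.

Let $E$ be the event that $X_j\le2^{k-1}$ for all $j<m$. On $E$, neither truncation has any effect. So (4) and (14) give
$$\mathbb E[|f_m|;E]\le C\sqrt{g^3m}+C2^k\le C\sqrt{gm}.$$
Further, $4^k\mathbb P\{X>2^{k-1}\}\le8\omega(2^{-k})$, so $\mathbb P(E^c)\le Cg^2$. Cutting into blocks of size at most $m_0$ gives $\|f_m\|_2\le Cm/\sqrt{m_0}\le C\sqrt{m/g}$. Using the Cauchy–Schwarz inequality on $E^c$, we conclude that
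$$\mathbb E|f_m|\le C\sqrt{gm}\le C2^k.\tag{21}$$

By (9) and (21),
$$mA(u)=c(m-1)\big(1-u-\mathbb E[X;X>2^{k-1}]\big)+O(2^k).$$
The last expectation is $o(2^{-k})$, and $m(1-u)\ge2^k/g$. Choosing $n$ so large that $g=\omega(2^{-k})^{1/3}$ and letting $k\to\infty$, we get $A(u)\sim c_-(1-u)$.

For the second claim, put $V_{n,k}:=n^{-1/2}\sum_{j<n}(X_j^{(k)}-\mathbb EX^{(k)})$. By (8), (9) and (21),
$$\|Y_n(u)-c(u,\rho)V_{n,k}\|_p\le C_pg^{1/8}.$$
Take $p=96$. Apply this bound at the points of a $g$-net of $I_k$ for $\varrho$, which needs at most $C/g$ points, and use (10) with $h=g$. We obtain
$$\sup_{u\in I_k}|Y_n(u)-c_-V_{n,k}|\le\zeta_{n,k}+\gamma_k|V_{n,k}|,\qquad\mathbb E\zeta_{n,k}^{96}\le Cg^3\le C\big(\omega(2^{-k})+\tau^{3/2}\big).$$
Here $\gamma_k\to0$ by Proposition 1, and $\gamma_k$ does not depend on $n$. The intervals that we need have $k\ge k_0$, where $k_0\to\infty$ as $\varepsilon\to0$, and $\sqrt\tau\le2/\lambda$. Over these $k$,
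$$\sum_k\mathbb E\zeta_{n,k}^{96}\le C\sum_{k\ge k_0}\omega(2^{-k})+C\lambda^{-3},$$
which tends to zero by (18).

It remains to check that $\sup_{k\ge k_0}|V_n-V_{n,k}|\to0$ in $L^2$ as $k_0\to\infty$, uniformly in $n$. The variables $M_k:=\mathbb E[V_n\mid X_j-X_j^{(k)},\,j<n]$ form a reverse martingale, and $\mathbb EM_k^2\to0$ uniformly in $n$. So Doob's inequality controls their supremum. The difference $M_k-(V_n-V_{n,k})$ equals $\mathbb E[X\mid X\le2^{k-1}]$ times the centered normalized sum of the indicators $\mathbf 1_{\{X_j\le2^{k-1}\}}$. Its variance is at most $\mathbb P\{X>2^{k-1}\}$, which is summable in $k$. □

5.3. *End of the proof.* Define
$$Z_n(u):=Y_n(u)-c_-\frac{l_n(u)+r_n(u)}{\sqrt n}\quad(u<1),\qquad Z_n(1):=c_-V_n .$$
By Lemma 1 and Property 1, the supremum of $|Z_n-Y_n|$ over $u\le1-\lambda/\sqrt n$ has mean at most $C/\lambda$. On $[1-\lambda/\sqrt n,1)$, we have $Z_n(u)=c_-V_n+o(1)$ uniformly in probability. This follows from Proposition 2, (4) and $A(u)\sim c_-(1-u)$. Together with Proposition 3, these facts give
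$$\lim_{\varepsilon\to0}\limsup_{n\to\infty}\mathbb P\Big\{\sup_{1-\varepsilon\le u\le1}|Z_n(u)-Z_n(1)|>\eta\Big\}=0 .$$

By Section 3.3, it follows that $(Z_n,W_n)$ converges in the uniform metric on the whole of $[0,1]$. The limit is $(K(\sqrt{\cdot}\,),W)$, where $K$ is a.s. continuous at $1$ and $K(1)=c_-\sigma W(1)$.

By the a.s. representation theorem ([10], Theorem 1.10.4 and Addendum 1.10.5), we may assume that this convergence holds a.s. on one probability space. Then Property 4 gives, uniformly in $t\ge0$,
$$\Lambda_n(t^2)/\sqrt n=\mathcal L\big(\sigma W(x)+\sqrt n(1-t^2)x\big)+o(1)=L(\lambda_n(t))+o(1).$$
For $t^2\ge2$, we used that both sides vanish for large $n$. The bridge defining $L$ is independent of $K$ by (12).

For $t\ge1$, (2) now follows from Proposition 2. For $t<1$, we have $(y_n-y_1)/\sqrt n=\lambda_n(t)+o(1)$. So (2) follows from (4) and the definition of $Z_n$. □

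## 6. The Poisson and the uniform models.

6.1. *The Gaussian processes.* The value of $\bar y$ on a cluster is the mean of $y$ over it. So the gap $G_j$ between adjacent clusters of sizes $m$ and $m'$ decreases in $u$ at speed $(m+m')/2$.

In the Poisson model, the gaps are initially i.i.d. standard exponential. By lack of memory, the same is true of the remaining gaps after each collision, independently of the times and places of the collisions so far. Hence the ordered sizes of clusters form a Markov chain in which neighbors merge at rate $(m+m')/2$. This connection with additive coalescence goes back to Giraud [7].

The total merging rate is $-\Lambda_n'(u)$. Therefore the counting process $n-N_n(u)$ has compensator
$$\Lambda_n(0)-\Lambda_n(u)=(n-1)u-l_n(u)-r_n(u).$$
By Lemma 1, this is $nu+O(1)$ in probability, uniformly on $[0,1-\varepsilon]$. The martingale central limit theorem gives $A(u)=1-u$ and $K^{\rm Poiss}(t)=B(t^2)$. Hence $c_+=c_-=1$.

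*Proof of Theorem 2 for the uniform model.* Put $w:=B(1)$. For the Poisson model, (2) says that, uniformly in $v\ge0$,
$$N_n^{\rm Poiss}(v)/\sqrt n=B(v\wedge1)-w+L\big(\sqrt n(1-v)+w\big)+o(1).$$
Uniform spacings are distributed as $X_j/S_{n+1}$. So, as in [12], we may take $N_n^{\rm Unif}(u)=N_n^{\rm Poiss}(uS_{n+1}/n)$. Since $(S_{n+1}-n)/\sqrt n\to w$ in probability, uniformly in $u\ge0$ we have
$$N_n^{\rm Unif}(u)/\sqrt n=B(u\wedge1)-w+L\big((\sqrt n+w)(1-u)\big)+o(1).$$
The function $L(\lambda)-\lambda_+$ is continuous and tends to zero at $\pm\infty$. So the term containing $L$ equals $L(\sqrt n(1-u))+w(1-u)_++o(1)$ uniformly. This is (2) with $K^{\rm Unif}(t)=B(t^2)-t^2B(1)$. □

6.2. *Proof of Theorem 3.* Only (3) remains to be proved. By scaling, we may assume $\sigma=1$. We solve the Markov chain above and pass to the limit.

Define formal power series $\phi=\sum_{m\ge1}\phi_m(u)z^m$ and $\Psi$, both without constant term, by
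$$\phi=ze^{u(\phi-1)},\qquad\Psi e^{-\Psi}=\phi\,e^{-\phi+u(1-\phi)^2/2}.\tag{22}$$
Put $\psi=\sum_{m\ge1}\psi_m(u)z^m:=z\partial_z\Psi$. Logarithmic differentiation of (22) gives
$$(1-\Psi)\psi=\Psi(1-\phi),\qquad\partial_u\phi=(\phi-1)z\partial_z\phi,\qquad\partial_u\Psi=\tfrac12(\phi-1)\psi.\tag{23}$$
Hence $\phi_m(0)=\psi_m(0)=\mathbf 1_{\{m=1\}}$, and
$$\phi_m'=\frac m2\sum_{i+j=m}\phi_i\phi_j-m\phi_m,\qquad\psi_m'=\frac m2\sum_{i+j=m}\psi_i\phi_j-\frac m2\psi_m .$$

A state $(m_1,\dots,m_k)$ with $k\ge2$ is left at rate $m_1/2+m_2+\dots+m_{k-1}+m_k/2$. It is entered at rate $m_i/2$ from each state obtained by splitting $m_i$ in two. So the products $\psi_{m_1}\phi_{m_2}\cdots\phi_{m_{k-1}}\psi_{m_k}$ solve the forward equations, and they are the probabilities of these states. In particular, the coefficients are nonnegative and bounded. For $0<z<1$, we get
$$\sum_nz^n\,\mathbb P\{N_n(u)=k\}=\psi^2\phi^{k-2},\qquad k\ge2.\tag{24}$$
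Summing over $k$ shows that $\phi<1$, and then $\Psi<1$ by (23).

Fix $\lambda\in\mathbb R$ and $s>0$, and put $\gamma:=\sqrt{\lambda^2+2s}$. Let $u=1-\lambda h$ and $z=e^{-sh^2}$, where $h\downarrow0$. For $b:=1-\phi$, the equations (22) become
$$sh^2=\lambda hb+\frac{b^2}2+\frac{b^3}3+\cdots,\qquad\Psi-1-\log\Psi=\frac{\lambda hb^2}2+\frac{b^3}3+\frac{b^4}4+\cdots .$$
Thus $b\sim h(\gamma-\lambda)$ and $(1-\Psi)^2\sim hb^2(\lambda+2\gamma)/3$. By (23), $h\psi^2\to3/(\lambda+2\gamma)$.

Let $F$ be continuous with compact support in $(0,\infty)$. Multiply (24) by $h^2F(hk)$ and sum over $k$. By Proposition 2, Donsker's theorem and dominated convergence,
$$\begin{aligned}\int_0^\infty e^{-sT}\,\mathbb EF\big(\mathcal L(\sqrt TW+\lambda Tx)\big)\,dT&=\frac3{\lambda+2\gamma}\int_0^\infty F(y)e^{-(\gamma-\lambda)y}dy\\&=3\int_0^\infty\!\!\int_0^\infty F(y)e^{\lambda(y-v)}e^{-\gamma(y+2v)}\,dv\,dy .\end{aligned}$$
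Let $\varphi$ be the standard normal density. For $x>0$,
$$e^{-\gamma x}=\int_0^\infty e^{-sT-\lambda^2T/2}\,xT^{-3/2}\varphi(x/\sqrt T)\,dT .$$
So we can invert the Laplace transform in $s$; both inverse transforms are continuous in $T$. Take $T=1$. Condition on $W(1)+\lambda=w$ on the left, and substitute $w=y-v$ on the right. This gives
$$\int_{\mathbb R}e^{\lambda w}\varphi(w)\,\mathbb EF(L(w))\,dw=\int_{\mathbb R}e^{\lambda w}\int_{w_+}^\infty3F(y)(3y-2w)\varphi(3y-2w)\,dy\,dw .$$
This holds for all $\lambda$, and both integrands are continuous in $w$, so they coincide. Hence on $(0,\infty)$, the variable $L(w)$ has density $3(3y-2w)\varphi(3y-2w)\mathbf 1_{\{y>w\}}/\varphi(w)$. Integrating, we get $\mathbb P\{L(w)>y\}=\varphi(3y-2w)/\varphi(w)$ for $y\ge w_+$, which is (3). □

## 7. Heavy tails. Proof of Theorem 4.

We use Theorem A of Profeta and Simon [9], applied to the process $-V$, whose positivity parameter is $1/\alpha$.

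**FACT 2.** *Let $V$ be a strictly $\alpha$-stable process without negative jumps, $1<\alpha<2$, started from $1$. Let $\tau$ be the first zero of $2+\int_0^tV$. Then $\mathbb P\{\tau>t\}\asymp t^{-1/\alpha^2}$ as $t\to\infty$.*

This exponent exceeds $1/4$, which will make the critical window negligible. Fix $\theta$ with $1/4<\theta<\min(\alpha^{-2},1/2)$, and put $\beta:=\alpha\theta$. Then $\beta<1$ and $\mathbb EX^{2\beta}<\infty$.

**LEMMA 7.** *If $u\ge1-4m^{1/\alpha-1}$, then $\mathbb P\{l_m\le x\}\le C(1+x)^\beta m^{-\theta}$.*

*Proof.* We may assume that $u\le1$ and that $x$ is large. Put $v_i:=x+S_i-iu$ and $w_i:=x^{\alpha+1}+v_0+\dots+v_{i-1}$. The Markov chain $(w_i,v_i)$ is monotone in its initial state. Let $\tau_x$ be the first $i$ with $w_i\le0$. Then $l_m\le x$ implies $\tau_x>m$.

For $T\ge1$, put $k:=\lceil Tx^\alpha\rceil$ and $x':=\max\big(x,v_k,(w_k)_+^{1/(\alpha+1)}\big)$. Let $x\to\infty$ and $(1-u)x^{\alpha-1}\to0$. The rescaled chain converges to $(1+\int_0^tV,V_t)$, and $x'/x$ is bounded in $L^1$. With $M_t:=\sup_{[0,t]}V$, we get
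$$\limsup\mathbb E[(x'/x)^\beta;\tau_x>k]\le C\,\mathbb E[(M_T+T^{1/\alpha})^\beta;\tau>T]\le C\,\mathbb E[M_\tau^\beta+\tau^\theta;\tau>T].$$
After exceeding $y$, the process $V$ stays positive for time $y^\alpha$ with probability at least $1/C$. So $\mathbb P\{M_\tau>y\}\le C\mathbb P\{\tau>y^\alpha\}$, and $M_\tau^\beta+\tau^\theta$ is integrable by Fact 2. Hence we can fix $T$, $x_0$ and $\eta>0$ such that
$$\mathbb E[(x')^\beta;\tau_x>k]\le x^\beta/2\qquad\text{for }x_0\le x\le\eta m^{1/\alpha}.$$
For larger $x$, the lemma is trivial.

If the chain survives these $k$ steps, raise its state to $((x')^{\alpha+1},x')$ and repeat with $x'$ in place of $x$. Stop when the chain dies or when $x'>\eta m^{1/\alpha}$. On the event of surviving $i$ stages, the $\beta$th power of the new parameter has expectation at most $2^{-i}x^\beta$. So the second way of stopping has probability at most $Cx^\beta m^{-\theta}$, and the total duration $D$ satisfies $\mathbb ED^\theta\le Cx^\beta$. In the first way of stopping, $\tau_x\le D$. Markov's inequality completes the proof. □

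*Proof of Theorem 4.* The moment computation of Lemma 4, with Lemma 7 in place of (13), gives $\|N_m\|_p\le C_pm^{1-2\theta}$ for $u\ge1-4m^{1/\alpha-1}$. Since $\mathbb Ee^{-sX}\le1-s+Cs^\alpha$, (5) holds with $s=\delta^{1/(\alpha-1)}/C$.

Put $m_k:=\lceil2^{k\alpha/(\alpha-1)}\rceil$. By Lemma 1, the functional $m_k^{2\theta-1/2}N(u)$ is local at scale $m_k$, uniformly in $k$ and $u\in I_k$. Lemmas 2 and 3 then give
$$\mathbb E\sup_{u\in I_k}|Y_n(u)|\le Cm_k^{1/2-2\theta},\qquad m_k\le n .$$
These bounds are summable in $k$.

Let $u_*:=1-2^{-k}$ for the largest $k$ with $m_k\le n$. By monotonicity and subadditivity,
$$\mathbb E\sup_{u\ge u_*}|Y_n(u)|\le2\mathbb EN_n(u_*)/\sqrt n\le Cn^{1/2-2\theta}.$$
Thus $\limsup_n\mathbb E\sup_{u\ge1-\varepsilon}|Y_n(u)|\to0$ as $\varepsilon\to0$. Together with Theorem 1, this proves both claims. □

## 8. Open questions.

1. *Arbitrary distributions with infinite variance.* We expect the conclusion of Theorem 4 to hold whenever $\mathbb EX^2=\infty$, but we have not proved this. For irregular tails, or tails of index $2$, Fact 2 is not available, while the proof of Lemma 6 needs finite variance.

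2. *The constants $c_\pm$.* Proposition 1 expresses them as ratios of two means over a cycle. We have computed them only in the Poisson model. It would be interesting to find a formula in terms of the distribution of $X$.

## REFERENCES

[1] BERTOIN, J. (1998). The inviscid Burgers equation with Brownian initial velocity. *Comm. Math. Phys.* **193** 397–406.

[2] BILLINGSLEY, P. (1999). *Convergence of Probability Measures*, 2nd ed. Wiley, New York.

[3] DEMBO, A., DING, J. and GAO, F. (2013). Persistence of iterated partial sums. *Ann. Inst. H. Poincaré Probab. Statist.* **49** 873–884.

[4] DENISOV, D. and WACHTEL, V. (2015). Exit times for integrated random walks. *Ann. Inst. H. Poincaré Probab. Statist.* **51** 167–193.

[5] ESSEEN, C. G. (1968). On the concentration function of a sum of independent random variables. *Z. Wahrsch. Verw. Gebiete* **9** 290–308.

[6] GIRAUD, C. (2001). Clustering in a self-gravitating one-dimensional gas at zero temperature. *J. Statist. Phys.* **105** 585–604.

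[7] GIRAUD, C. (2005). Gravitational clustering and additive coalescence. *Stochastic Process. Appl.* **115** 1302–1322.

[8] LIFSHITS, M. and SHI, Z. (2005). Aggregation rates in one-dimensional stochastic systems with adhesion and gravitation. *Ann. Probab.* **33** 53–81.

[9] PROFETA, C. and SIMON, T. (2015). Persistence of integrated stable processes. *Probab. Theory Related Fields* **162** 463–485. arXiv:1403.1064.

[10] VAN DER VAART, A. W. and WELLNER, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer, New York.

[11] VYSOTSKY, V. V. (2006). The area of exponential random walk and partial sums of uniform order statistics. arXiv:math/0612490.

[12] VYSOTSKY, V. V. (2008). Clustering in a stochastic model of one-dimensional gas. *Ann. Appl. Probab.* **18** 1026–1058.

[13] VYSOTSKY, V. (2014). Positivity of integrated random walks. *Ann. Inst. H. Poincaré Probab. Statist.* **50** 195–213.
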